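\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\swapnumbers
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem*{thmc}{Theorem C}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newenvironment{mysubsection}[1]{\begin{subsec}\textbf{#1.}}{\end{subsec}}
\newcommand{\map}{\operatorname{map}_{\ast}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\Nul}{\mathbf{P}}
\newcommand{\wH}{\widetilde{H}}
\newcommand{\Wb}{\overline{W}}
\newcommand{\pc}{^{\wedge}_{p}}
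\newcommand{\step}[1]{\smallskip\noindent\textbf{(#1)}\ }

\begin{document}

\title{Deciding whether a space is a mapping space}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Mapping spaces, recognition principle, Postnikov systems, decidability}

\begin{abstract}
Let $A$ be a finite connected pointed complex. We determine when there is an algorithm deciding whether a simply connected Postnikov piece $X$ has the form $\map(A,Y)$. The $p$-adic version of this problem is decidable for every $A$, and hence so is the problem itself when $A$ is rationally acyclic. For every other $A$ it encodes the representability of matroids over $\Q$. It is then undecidable, by the recent negative solution of Hilbert's tenth problem over $\Q$.
\end{abstract}
\maketitle

\section*{Introduction}

Let $A$ be a pointed space. Call $X$ an \emph{$A$-mapping space} if it is weakly equivalent to the pointed mapping space $\map(A,Y)$ for some $Y$. For $A=S^n$ these are the $n$-fold loop spaces, characterized in \cite{Sta,Be,May}. For general $A$, Badzioch, Blanc and Dorabia{\l}a \cite{BBD} characterized them by an action of a large enriched sketch, from which $Y$ is rebuilt by transfinite induction. Blanc and Chorny \cite{BC} gave a version in terms of representable functors. An algebraic theory suffices for spheres and localized spheres \cite{BCV,Sar}, but not for all finite complexes \cite{BD}.

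Each of these characterizations trades the existence of $Y$ for the existence of a structure on $X$, and the authors of \cite{BBD} point out that theirs can hardly ever be checked. This leaves two questions:
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item For which $A$ can one actually decide whether a given $X$ is an $A$-mapping space?
\item When it is one, can a target $Y$ be computed?
\end{enumerate}

\begin{remark}\label{rinput}
These questions require a finite description of $X$, and one which does not involve the word problem. By a \emph{Postnikov piece} we always mean a Postnikov section $X=P_NZ$ of a finite simply connected simplicial set $Z$, presented by the pair $(Z,N)$ with $N\geq2$. Every simply connected space with finitely many non-zero homotopy groups, all finitely generated, has this form. The \emph{recognition problem for $A$} is to decide whether a Postnikov piece is an $A$-mapping space. No restriction is placed on $Y$.
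\end{remark}

\begin{mysubsection}{Summary of results}
Our main result answers (a) for all finite connected complexes.

\begin{thma}
Let $A$ be a finite connected pointed complex. The recognition problem for $A$ is decidable if and only if $\wH_*(A;\Q)=0$.
\end{thma}
\noindent See Theorem \ref{tmain} below.

Thus mapping spaces out of a Moore space $M(\Z/k,n)$, or out of any finite complex of positive chromatic type, can be recognized effectively. Those out of a sphere or a closed orientable manifold cannot. The positive half comes from the following result, proved in Sections \ref{cbound} and \ref{cpadic}.

\begin{thmb}
For every finite connected $A$ and every prime $p$, there is an algorithm which decides whether the $p$-completion of a Postnikov piece is equivalent to $\map(A,Y)$ for some simply connected $p$-complete $Y$.
\end{thmb}
\noindent See Theorem \ref{tpadic} below. The algorithm can also produce $Y$ (Remark \ref{rrecover}), which answers (b) in this setting.

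The negative half comes from the following result, proved in Sections \ref{cmat}--\ref{creal}.

\begin{thmc}
Let $A$ be finite and connected, with $\wH_*(A;\Q)\neq0$. There is an algorithm which assigns to each finite matroid $\M$ of positive rank a Postnikov piece $X_{\M}$ such that:
\begin{enumerate}
\renewcommand{\labelenumi}{(\roman{enumi})}
\item $X_{\M}$ is an $A$-mapping space if and only if $\M$ is representable over $\Q$;
\item for every prime $p$, the localization $(X_{\M})_{(p)}$ is an $A$-mapping space.
\end{enumerate}
\end{thmc}
\noindent See Theorem \ref{tmatroid} below. Taking the Fano plane for $\M$ shows that being an $A$-mapping space is not a local property for any such $A$.

Sturmfels \cite{Stu} showed that representability over $\Q$ is decidable if and only if Hilbert's tenth problem over $\Q$ is. A recent preprint \cite{OAI} shows that the latter is undecidable. That preprint is used only to deduce the ``only if'' half of Theorem A from Theorem C.

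Computability in homotopy theory goes back to Brown \cite{Br}. The closest analogues of Theorem A concern the extension problem \cite{CKMVW,Man}, where the dividing line is also rational. The idea of encoding combinatorics in a Sullivan model appears in \cite{LM}, and polynomial models of homotopy types appear in \cite{Ek}. Secondary operations derived from $p$-th powers, and the mixing of homotopy types at different primes, are classical tools in the study of $H$-spaces (see \cite{Za}).
\end{mysubsection}

\begin{mysubsection}{Notation and conventions}
Spaces are pointed, and fibers and pullbacks are homotopy ones. We write $P_eY$ for the $e$-th Postnikov section, $C_eY$ for the $e$-connected cover, and $\Nul_WY$ for the $W$-nullification \cite{DF}. A \emph{GEM} is a product of abelian Eilenberg--Mac~Lane spaces. Completion is that of \cite{BK}, and $\Z_p$ denotes the $p$-adic integers. We write $\cP^i$ for the Steenrod powers at an odd prime $p$, and set $q:=2p-2$.
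\end{mysubsection}

\begin{mysubsection}{Assumptions}\label{sass}
Throughout, $A$ is a finite connected simplicial set of dimension $d\geq1$. We often change the target by means of the following observation:
\begin{quote}
$(*)$\quad If $F\to Y\to Y'$ is a fibration sequence, $\map(A,Y)$ is connected, and the null component of $\map(A,Y')$ is contractible, then $\map(A,F)\simeq\map(A,Y)$.
\end{quote}
In particular, the target of a connected $A$-mapping space may be taken simply connected.
\end{mysubsection}

\section{Bounding the target}\label{cbound}

Fix a prime $p$ with $\wH_*(A;\F_p)\neq0$, and let $n\geq1$ be the lowest degree in which this homology is non-zero. The target of a mapping space may be much more complicated than the mapping space itself. For instance, it may have periodic homotopy groups which $A$ does not see. We remove these with the following result of Dror Farjoun and Smith \cite{DS} (see also \cite[\S7]{Bo} and \cite[Ch.~4]{DF}).

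\begin{thm}\label{tgem}
For any pointed spaces $W$ and $Y$, with $Y$ connected, the fiber of $\Nul_{\Sigma^2W}Y\to\Nul_{\Sigma W}Y$ is a GEM.
\end{thm}

\begin{prop}\label{pbound}
Let $X=P_NZ$ be a Postnikov piece and let $T:=N+d+2$. One can compute an integer $R$ with the following property. If $X\pc\simeq\map(A,Y)$ for some simply connected $p$-complete $Y$, then $Y$ can be chosen so that $\pi_tY=0$ for $t>T$ and each $\pi_tY$ is a $\Z_p$-module generated by at most $R$ elements.
\end{prop}

\begin{proof}
\step{a} Let $Y_i:=\Nul_{\Sigma^iA}Y$. These spaces are simply connected, and $Y_{N+1}=Y$ because $\Omega^{N+1}X\pc\simeq\ast$. For $1\leq i\leq N$, the fiber $F_i$ of $Y_{i+1}\to Y_i$ is a $\Sigma^{i+1}A$-null GEM. Hence $\wH^*(A;\pi_tF_i)=0$ for $t\geq N+d+1$. Since $\wH_*(A;\F_p)\neq0$, these groups $\pi_tF_i$ are uniquely $p$-divisible. So the same holds for $\pi_tF$ when $t\geq T$, where $F$ is the fiber of $Y\to Y_1$. It follows that $\pi_t(F\pc)=0$ for $t>T$.

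Now $F\pc$ is the fiber of $Y\to(Y_1)\pc$. The null component of $\map(A,(Y_1)\pc)$ is the completion of that of $\map(A,Y_1)$ by \cite[V.5.1]{BK}, so it is contractible. By $(*)$ we may replace $Y$ by $F\pc$.

We have $\wH^s(A;\pi)=0$ for $s<n$ and any Ext-$p$-complete $\pi$. So by $(*)$ again we may pass to the $n$-connected cover. Thus we assume that $\pi_tY=0$ unless $n<t\leq T$.

\step{b} Consider the Federer spectral sequence \cite{Fe},
$$E_2^{s,t}=\wH^s(A;\pi_tY)\ \Longrightarrow\ \pi_{t-s}X\pc,\qquad d_r:E_r^{s,t}\to E_r^{s+r,t+r-1}.$$
Its terms are Ext-$p$-complete abelian groups, and no differential enters the columns $s=n$ and $s=n+1$. For these $s$ and for $t>s$, the group $E_2^{s,t}$ is therefore an iterated extension of a subquotient of $\pi_{t-s}X\pc$ and of subquotients of groups $E_2^{s',t'}$ with $t'>t$. A bound for the number of generators of the higher groups $\pi_{t'}Y$ thus gives a computable bound for $E_2^{s,t}$.

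If $H_n(A;\Z)$ has a summand $\Z$, then $\pi_tY$ is a summand of $E_2^{n,t}$. Downward induction on $t$ then finishes the proof.

Otherwise $H_n(A;\Z)$ is finite and has a summand $\Z/p^a$ with $a\geq1$, so $\pi_tY/p^a$ is a summand of $E_2^{n+1,t}$. An Ext-$p$-complete group $\pi$ with $\pi/p$ finite is a $\Z_p$-module on $\dim\pi/p$ generators. So the induction bounds $\pi_tY$ for all $t\geq n+2$.

\step{c} It remains to treat $\pi:=\pi_{n+1}Y$ when $H_n(A;\Z)$ is finite. The bound on $E_2^{n,n+1}=\Hom(H_nA,\pi)$ bounds the dimension of $\pi[p]$. Since $\pi$ is reduced, its torsion subgroup is then finite, of bounded rank, and so $\pi$ is the sum of this subgroup and a torsion-free group $\pi'$. The space $\map(A,K(\pi',n+1))$ is homotopy discrete. By $(*)$ we may replace $Y$ by the fiber of $Y\to K(\pi',n+1)$.
\end{proof}

\section{The $p$-adic recognition problem}\label{cpadic}

There can still be uncountably many candidates for $Y$. We now place them in a single family which is definable over $\Z_p$.

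\begin{defn}\label{dmodel}
Let $\Phi^c_a$ be the pro-$p$ completion of the free nilpotent group of class $c$ on $a$ generators. A \emph{model of size $(T,c,a)$} is a $T$-truncated simplicial pro-$p$ group $G$ with $G_0=1$ and $G_k=\Phi^c_{a_k}$, where $a_k\leq a$. It determines the $(T+1)$-skeleton of the classifying complex $\Wb G$, and we set
$$Y_G:=\operatorname{cosk}_{T+1}\Wb G.$$
\end{defn}

If we extend $G$ to a simplicial group in any way, then $Y_G$ is a Kan complex representing $P_T\Wb G$. It is simply connected. Its homotopy groups are closed subquotients of the $G_k$, hence finitely generated $\Z_p$-modules, so it is $p$-complete.

\begin{prop}\label{pmodel}
Given $T$ and $R$, one can compute $c$ and $a$ with the following property. Let $Y$ be simply connected, with $\pi_tY=0$ for $t>T$ and each $\pi_tY$ a $\Z_p$-module on at most $R$ generators. Then $Y\simeq Y_G$ for some model $G$ of size $(T,c,a)$.
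\end{prop}

\begin{proof}
\step{a} Let $\mathbb GY$ be Kan's loop group of a reduced model of $Y$. By Curtis's theorem \cite{Cu}, the lower central series of a connected free simplicial group satisfies $\pi_i\Gamma_k=0$ for $i<\log_2k$. Put $c:=2^{T+4}$ and $H':=\mathbb GY/\Gamma_{c+1}\mathbb GY$. Then $Y\to\Wb H'$ is an isomorphism on $\pi_t$ for $t\leq T+2$.

Let $H$ be obtained by applying the Ext-$p$-completion of nilpotent groups \cite[VI, \S\S2--3]{BK} to $H'$ in each dimension. This functor is exact on extensions of torsion-free nilpotent groups. So $H$ has a central filtration whose quotients are the dimensionwise completions of the simplicial free abelian groups $\Gamma_k/\Gamma_{k+1}$. By induction over this filtration, $\Wb H'\to\Wb H$ is a $p$-completion. The groups $\pi_tY$ are already complete, so $P_{T+1}\Wb H\simeq Y$.

\step{b} The group $\Phi^c_a$ is free on $a$ generators in the category of Ext-$p$-complete nilpotent groups of class at most $c$, and this category contains each $H_k$. We attach cells in this category to build maps $G^{(k)}\to H$, for $k\leq T$, which are bijective on $\pi_i$ for $i<k$ and surjective on $\pi_k$. We start with $G^{(0)}=1$.

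Given $G^{(k)}$, adjoin two kinds of free generators in dimension $k+1$, together with their degeneracies:
\begin{itemize}
\item one bounding each of a set of cycles which generate the kernel of $\pi_kG^{(k)}\to\pi_kH$;
\item one spherical generator for each of at most $R$ generators of $\pi_{k+1}H$.
\end{itemize}
Homomorphisms of finitely generated $\Z_p$-modules are linear, so the result has the required properties.

The kernel above is a closed subquotient of $G^{(k)}_k$. It therefore needs no more generators than the dimension of this $p$-adic nilpotent group. So the number of generators is bounded recursively, and the truncation of $G^{(T)}$ is the required model.
\end{proof}

\begin{thm}\label{tpadic}
There is an algorithm which decides, for a Postnikov piece $X=P_NZ$, whether $X\pc\simeq\map(A,Y)$ for some simply connected $p$-complete $Y$.
\end{thm}

\begin{proof}
If $\wH_*(A;\F_p)=0$, all such mapping spaces are contractible, and we need only compute $\pi_*X$ \cite{Br}. Otherwise, by Propositions \ref{pbound} and \ref{pmodel}, it suffices to decide whether $X\pc\simeq\map(A,Y_G)$ for some model $G$ of a computed size $(T,c,a)$. We express this as a first-order sentence about the ring $\Z_p$. That suffices, since the theory of $\Z_p$ is decidable \cite{AK}.

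\step{a} A basis of basic commutators identifies $\Phi^c_{a_k}$ with a power of $\Z_p$. Products and $p$-adic powers are then given by computable polynomials over $\Q$ \cite{Ha}. A continuous homomorphism between two such groups is given by an arbitrary choice of images of the generators, and its values are polynomial in these images and in the argument. So for each of the finitely many choices of the $a_k$, the models $G$ form a definable set. The simplices of $\Wb G$ of dimension at most $T+1$, with their faces and degeneracies, are definable uniformly in $G$.

A map from a finite simplicial set to $Y_G$ is a map from its $(T+1)$-skeleton to $\Wb G$, that is, a finite tuple satisfying polynomial equations. Hence the simplices of the Kan complex $E_G:=\map(A,Y_G)$ in any given dimension are uniformly definable. So are the maps $Z\to E_G$, and so is each $\pi_iE_G$ with its group law, as a definable set modulo a definable equivalence relation.

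\step{b} Replace $Z$ by the $(N+1)$-skeleton of a suitable iterate $\operatorname{Ex}^kZ$. We may then assume that we know spherical simplices generating $\pi_iZ$ for $2\leq i\leq N$, and the relations among them \cite{Br,FFWZ}. Consider the following sentence:
\begin{quote}
There are a model $G$ and a map $f:Z\to E_G$ such that $\pi_iE_G$ is trivial for $i\leq1$ and for $N<i\leq T$, and such that $f$ induces bijections $\pi_iZ/p\to\pi_iE_G/p$ and $(\pi_iZ)[p]\to(\pi_iE_G)[p]$ for $2\leq i\leq N$.
\end{quote}
The sources of these bijections are explicit finite sets, so the sentence is first-order.

For $i\geq2$ the group $\pi_iE_G$ is a finitely generated $\Z_p$-module, and it vanishes for $i>T$. The two bijections therefore say exactly that $\pi_iZ\otimes\Z_p\to\pi_iE_G$ is an isomorphism. So the sentence holds if and only if $E_G\simeq X\pc$ for some $G$.
\end{proof}

\begin{remark}\label{rrecover}
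The algebraic elements of $\Z_p$ form an elementary subring, and each of them is definable. If the sentence is true, it therefore has an algebraic witness, which can be found by search. This produces a target $Y_G$ described by finitely many algebraic numbers.
\end{remark}

\begin{cor}\label{ctorsion}
If $\wH_*(A;\Q)=0$, the recognition problem for $A$ is decidable.
\end{cor}

\begin{proof}
Suppose that $X\simeq\map(A,Y)$, with $Y$ simply connected. The groups $\wH^*(A;\pi_tY)$ have bounded exponent, so the homotopy groups of $X$ are finite. The fiber of $Y\to\prod_pY\pc$ has rational homotopy groups, so $X\simeq\prod_p\map(A,Y\pc)$ by obstruction theory. The factor indexed by $p$ has $p$-complete homotopy groups, so it is $X\pc$.

Conversely, if $\pi_*X$ is finite and each $X\pc$ is an $A$-mapping space, then so is their product $X$. Thus we check that $\pi_*X$ is finite, and apply Theorem \ref{tpadic} at the primes dividing the order of $\wH_*(A;\Z)$. At all other primes, we check that $X\pc$ is contractible.
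\end{proof}

\section{Matroids and minimal models}\label{cmat}

From now on $\wH_*(A;\Q)\neq0$, and $\M$ is a finite matroid of rank $r\geq1$. In this section we choose degrees for the generators of a Sullivan algebra, in such a way that the non-vanishing of certain coefficients forces $\M$ to be representable.

\begin{defn}\label{dsol}
Let $J$ be the set of pairs $j=(B_j,b_j)$, where $B_j$ is a basis of $\M$ and $b_j\in B_j$. Let $S\subseteq J\times J$ consist of those $(j,k)$ for which $b_k$ is not in the closure of $B_j\setminus\{b_j\}$. Note that $S$ contains the diagonal. A \emph{solution} is a family of vectors $\lambda_j,\nu_j\in\Q^r$ $(j\in J)$ with
$$\langle\lambda_j,\nu_j\rangle\neq0\ \text{ for all }j,\qquad\langle\lambda_j,\nu_k\rangle=0\ \text{ for }(j,k)\notin S.$$
\end{defn}

\begin{lemma}\label{lsol}
A solution exists if and only if $\M$ is representable over $\Q$.
\end{lemma}

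\begin{proof}
Given a representation, let $\nu_{(B,b)}$ be the vector of $b$, and let $(\lambda_{(B,b)})_{b\in B}$ be the basis dual to $B$.

Conversely, take a solution. For each basis $B$, the families $(\lambda_{(B,b)})_b$ and $(\nu_{(B,b)})_b$ pair by a non-singular diagonal matrix, so both are bases of $\Q^r$. If $b$ also lies in a basis $B'$, then $\nu_{(B',b)}$ is annihilated by $\lambda_{(B,b')}$ for all $b'\in B\setminus\{b\}$. It is therefore a non-zero multiple of $\nu_{(B,b)}$. Assign any of these vectors to $b$, and assign $0$ to each loop. Bases go to bases. Any other $r$-element set lies in the closure of some $B\setminus\{b\}$, so its vectors are annihilated by $\lambda_{(B,b)}\neq0$.
\end{proof}

\begin{mysubsection}{The generators}\label{sgen}
Let $l:=d+2$ and $\kappa:=8(d+r+|S|+10)$. Choose distinct primes $m_j=lf_j+l-1$ with $f_j\geq1$, for $j\in J$. Put
$$g_j:=m_j-1-f_j,\qquad D:=\kappa l\prod_jm_j.$$
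Note that $g_j\geq l$. Let $V=V_0\sqcup V_1\sqcup V_2$ be the following graded set:
\begin{align*}
V_0:&\quad t_j,\ x_j\ \ (j\in J), && |t_j|=D/(lm_j),\quad |x_j|=D/m_j;\\
V_1:&\quad s_{jk}\ \ ((j,k)\in S), && |s_{jk}|=|t_jt_k^{l-1}|-1;\\
&\quad y_1,\dots,y_r, && |y_i|=D/l-1;\\
V_2:&\quad z, && |z|=D-2.
\end{align*}
Elements of $V_i$ have degree congruent to $-i$ modulo $\kappa$, and all degrees are at least $\kappa$. The monomials
$$M_j:=t_jx_j^{g_j}\qquad\text{and}\qquad M'_k:=t_k^{l-1}x_k^{f_k}$$
have degrees $D-D/l$ and $D/l$, and $M_jM'_j=t_j^lx_j^{m_j-1}$.
\end{mysubsection}

\begin{lemma}\label{ldeg}
\begin{enumerate}
\renewcommand{\labelenumi}{(\alph{enumi})}
\item The only decomposable monomial in $V_0$ of degree $|s_{jk}|+1$ is $t_jt_k^{l-1}$.
\item The only divisor of $M_jM'_k$ of degree $D/l$ is $M'_k$.
\item The elements of $V$ of degree $0$, $-1$ or $-2$ modulo $|t_j|$ are $t_j$, $x_j$, $s_{jj}$, the $y_i$, and $z$. Modulo $|x_j|$ they are $x_j$, $s_{jj}$ and $z$.
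\end{enumerate}
\end{lemma}

\begin{proof}
The monomial $\prod t_i^{a_i}x_i^{b_i}$ has degree $\sum_iu_iD/(lm_i)$, where $u_i=a_i+lb_i$. So its degree determines each $u_i$ modulo $m_i$.

In (a), the $u_i$ of $t_jt_k^{l-1}$ are least residues, so any monomial of the same degree has the same $u_i$. The only alternative this leaves is $x_j$, when $j=k$.

In (b), one $u_i$ equals $m_i$ and the others vanish. So $a_i\equiv l-1$ modulo $l$. Since $l\geq3$, this forces $i=k$ and $a_k=l-1$.

For (c), note that $\kappa$ divides $|t_j|$. So $v\in V_e$ qualifies exactly when $|v|+e$ is a multiple of $|t_j|$, that is, when the residues $u_i$ of this degree vanish for all $i\neq j$. Finally, $|x_j|=l|t_j|$, and $l$ does not divide $m_j$.
\end{proof}

\begin{prop}\label{palg}
Let $(\Lambda V,\partial)$ be a minimal Sullivan algebra over $\Q$. Suppose that, for every $j$, the monomial $t_j^l$ occurs in $\partial s_{jj}$ and the monomial $x_j^{m_j-1}s_{jj}$ occurs in $\partial z$. Then $\M$ is representable over $\Q$.
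\end{prop}

\begin{proof}
No $\partial v$ involves $z$, and $|V_1|<\kappa-2$. Comparing degrees modulo $\kappa$, we find that $\partial V_0=0$, that $b_v:=\partial v$ lies in $\Q[V_0]$ for $v\in V_1$, and that $\partial z=\sum_{v\in V_1}a_vv$ with $a_v\in\Q[V_0]$. Hence $\sum a_vb_v=0$. By Lemma \ref{ldeg}(a), $b_{s_{jk}}=c_{jk}t_jt_k^{l-1}$ for some $c_{jk}\in\Q$.

Let $\lambda_j$ list the coefficients of $M_j$ in the $a_{y_i}$, and let $\nu_k$ list those of $M'_k$ in the $b_{y_i}$. Let $c'_{jk}$ be the coefficient of $x_j^{g_j}x_k^{f_k}$ in $a_{s_{jk}}$. The monomial $t_{j'}t_{k'}^{l-1}$ divides $M_jM'_k$ only if $(j',k')=(j,k)$. By Lemma \ref{ldeg}(b), the coefficient of $M_jM'_k$ in $\sum a_vb_v$ is therefore
$$\langle\lambda_j,\nu_k\rangle\ \text{ if }(j,k)\notin S,\qquad\langle\lambda_j,\nu_k\rangle+c_{jk}c'_{jk}\ \text{ if }(j,k)\in S.$$
These all vanish, and $c_{jj}c'_{jj}\neq0$ by hypothesis. So we have a solution.
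\end{proof}

\section{An obstruction from $p$-th powers}\label{cobs}

The coefficients in Proposition \ref{palg} belong to long products, which are rationally invisible in $\map(A,Y)$. We shall force them to be non-zero by means of torsion phenomena which are visible.

\begin{mysubsection}{The setting}\label{sset}
In this section we fix integers $n\geq1$ and $m\geq2$ and a prime $p$, with
$$\kappa\mid2n,\qquad2nm\leq D<p,\qquad q\equiv\kappa/2\pmod\kappa.$$
In particular $q\geq2D$. Cohomology has coefficients in $\F_p$ unless we say otherwise.

In degrees less than $pq$, the Steenrod algebra is spanned by the operations $\beta^\epsilon\cP^a\beta^{\epsilon'}$, and $\cP^{n-1}\cP^1=n\cP^n$. In degrees at most $q$, the $p$-local cohomology of $K(\Z,e)$, $e\geq2$, is free graded-commutative on the fundamental class.

Let $\alpha:S^{e+q-1}\to S^e$ be the first element of order $p$. Let $\bar\alpha$ be an extension of $\alpha$ over the mod $p$ Moore space of dimension $e+q$. Their cones are detected by $\cP^1$ and $\beta\cP^1$, respectively. For $e\geq4$ we take them to be suspensions, so they induce homomorphisms
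$$\alpha^*:\pi_eY\to\pi_{e+q-1}Y,\qquad\bar\alpha^*:\pi_eY\to\pi_{e+q}(Y;\Z/p)$$
which are compatible with looping. As usual, the value of such an operation on $\gamma$ is found by extending $\gamma$ over the cone into a Postnikov section of $Y$, and pulling back the next $k$-invariant.
\end{mysubsection}

\begin{defn}\label{dtight}
A simply connected $p$-local space $Y$, whose homotopy groups are finitely generated over $\Z_{(p)}$, is \emph{tight} if it satisfies the following conditions.
\begin{enumerate}
\renewcommand{\labelenumi}{(T\arabic{enumi})}
\item $\pi_{2n-1}$ is cyclic and $\pi_{2n}=\Z_{(p)}$. For $2nm\leq e\leq D$ the group $\pi_e$ is free, and it is zero if $e$ is odd. The only homotopy groups above degree $D$ are $\pi_{2n+q-1}=\Z/p$, an $\F_p$-vector space $\pi_{2nm+q-2}$, and $\pi_{2np-2}=\Z/p$.
\item $\bar\alpha^*$ is non-zero on $\pi_{2n-1}$. The map $\alpha^*$ is non-zero on $\pi_{2n}$ and injective on $\pi_{2nm-1}/p$.
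\item $\Omega C_DY$ is not a GEM.
\end{enumerate}
\end{defn}

\begin{prop}\label{ptight}
Let $Y$ be tight and let $B:=K(\Z_{(p)},2n)\times K(\Z_{(p)},2n-1)$. Then no map $f:B\to P_{2nm-2}Y$ is surjective on both $\pi_{2n-1}$ and $\pi_{2n}$.
\end{prop}

\begin{proof}
Suppose that $f$ is such a map. Let $\xi$ and $\sigma$ be the fundamental classes of $B$, of degrees $2n$ and $2n-1$. The obstruction to lifting $f$ one stage is $c\,\xi^m$, for some $c\in\pi:=\pi_{2nm-1}Y$. Let $k_1,k_2,k_3$ be the $k$-invariants of the three homotopy groups of $Y$ above degree $D$, in increasing order. We rule out $c\notin p\pi$ in (a), and $c\in p\pi$ in (b)--(d).

\step{a} Suppose that $c\notin p\pi$. Let $B'$ be the fiber of $\xi^m:B\to K(\Z_{(p)},2nm)$, and let $u$ be the fundamental class of the fiber of $B'\to B$. Then $f$ lifts to a map $B'\to P_{2nm-1}Y$ which takes a generator of $\pi_{2nm-1}B'$ to $c$. In degrees at most $q$, the $p$-local cohomology of $B'$ is $\Z_{(p)}[\xi]/(\xi^m)\otimes\Lambda(\sigma)$. So the map lifts further to $P_DY$.

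Monomials in $\xi,\sigma,u$ have degree $0$, $-1$ or $-2$ modulo $\kappa$. Hence $k_1$ pulls back to the image of a class
$$\tau=\epsilon_1\cP^1\xi+\epsilon_2\beta\cP^1\sigma\in H^{2n+q}(B).$$
Here $\epsilon_2\neq0$, because $\bar\alpha^*$ is non-zero on $\pi_{2n-1}Y$.

Let $B''$ be the fiber of $\tau$, and let $W:=B'\times_BB''$. Then $W$ maps to $P_{2n+q-1}Y$. Since $\alpha^*c\neq0$, some component of $k_2$ pulls back to a class which restricts to $\cP^1u$ on the fiber of $W\to B''$.

Now $\cP^1u$ transgresses to $m\xi^{m-1}\cP^1\xi$. The only earlier differential which could hit this class comes from $H^q(B'')\otimes u$, and $H^q(B'')=H^q(B)=0$. Therefore $\xi^{m-1}\cP^1\xi=0$ in $H^*(B'')$.

On the other hand, the Serre spectral sequence shows that in degrees less than $2q$ the kernel of $H^*(B)\to H^*(B'')$ is the ideal $(\tau,\beta\tau)$. In this range $H^*(B)$ is free graded-commutative on $\xi$, $\sigma$, and their images under $\cP^1$ and $\beta\cP^1$. The substitution
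$$\beta\cP^1\xi\mapsto0,\qquad\beta\cP^1\sigma\mapsto-(\epsilon_1/\epsilon_2)\cP^1\xi$$
kills the ideal but does not kill $\xi^{m-1}\cP^1\xi$. This is a contradiction.

\step{b} Suppose that $c\in p\pi$. Let $Q:=K(\Z/p,2n-1)$, with fundamental class $\iota$, and map $Q$ to $K(\Z_{(p)},2n)\subset B$ by the Bockstein. Then $c\,\xi^m$ pulls back to zero. In degrees at most $q$, the space $Q$ has no odd $\Z_{(p)}$-cohomology. So by (T1) we obtain a lift $Q\to P_DY$.

Comparing degrees modulo $\kappa$, we see that $k_1$ pulls back to a class $\epsilon\,\cP^1\beta\iota+\epsilon'\beta\cP^1\iota$. We find the coefficients by testing on two complexes.

First, extend the bottom cell $S^{2n-1}\to Q$ over the cone of $\bar\alpha$. The composite to $P_DY$ is null on the bottom cell, hence null. Thus $\epsilon'=0$.

Next, attach a $(2n+q)$-cell to the Moore space $S^{2n-1}\cup_pe^{2n}$ by a lift of $\alpha$ through the pinch map, and map the result to $Q$ by its bottom class. On the Moore space, the composite to $P_DY$ is the pinch map followed by a generator $\gamma$ of $\pi_{2n}Y$. So $k_1$ evaluates to $\alpha^*\gamma\neq0$ on the top cell. Thus $\epsilon\neq0$.

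\step{c} Let $W\to W_1\to Q$ be the pullback of the tower
$$P_{2nm+q-2}Y\to P_{2n+q-1}Y\to P_DY.$$
Let $F$ be the fiber of $W\to Q$, which is a Postnikov section of $C_DY$. Its $k$-invariant vanishes for degree reasons. So $F$ is a GEM, with fundamental classes $w$ of degree $2n+q-1$ and $w'_i$ of degree $2nm+q-2$.

In degree $2np-1$, the only indecomposable of $H^*(F)$ is $\cP^{n-1}w$. Indeed, an operation on $w'_i$ would need degree congruent to $1-2n(m-1)$ modulo $q$, and this is not $0$, $1$ or $2$. Hence $k_3$ pulls back to a class on $W$ which restricts on $F$ to
$$\epsilon''\cP^{n-1}w+\text{decomposables}.$$
Looping kills decomposables, so (T3) gives $\epsilon''\neq0$.

Let $g$ be a primitive root modulo $p$. Multiplication by $g$ on $Q$ lifts to a self-map $\psi$ of $W_1$ which multiplies $w$ by $g$.

Consider a monomial of degree $2nm+q-1$ in the standard generators of $H^*(Q)\otimes H^*(K(\Z/p,2n+q-1))$. Exactly one of its factors has degree greater than $q$. If it has $\omega$ factors, its degree differs from $2n\omega+q$ by at most $2$, so $\omega=m$. Thus $g^m$ is the only eigenvalue of $\psi^*$ on $H^{2nm+q-1}(W_1)$.

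Replace $\psi$ by a $p$-power iterate, so that it acts on this group as the scalar $g^m$. It then lifts to a self-map of $W$ which multiplies each $w'_i$ by $g^m$.

\step{d} Give weight $1$ to the generators of $H^*(Q)\otimes H^*(F)$ which are operations on $\iota$ or $w$, and weight $m$ to those which are operations on the $w'_i$. On the $E_2$-term of the spectral sequence of $F\to W\to Q$, the map $\psi^*$ multiplies a monomial of weight $\omega$ by $g^\omega$. The spectral sequence splits into generalized eigenspaces, and we consider the one for $g$. Here $\omega=1$ or $\omega\geq p$.

Every generator except $\iota$ has degree at least $2n$ times its weight, with equality only for $\beta\iota$, and $\iota^2=0$. So the only monomial of degree $2np-1$ and weight at least $p$ is $\iota(\beta\iota)^{p-1}$. In total degree $2np-1$, our summand therefore lies on the two axes, and its part on the fiber axis is spanned by $\cP^{n-1}w$.

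By (c), $\cP^{n-1}w$ is a permanent cycle. But it transgresses to
$$\epsilon\,\cP^{n-1}\cP^1\beta\iota=\epsilon n(\beta\iota)^p\neq0,$$
and we have just seen that no earlier differential can hit this class. This contradiction completes the proof.
\end{proof}

\section{The test spaces}\label{ctest}

We now build $X_{\M}$, using a separate prime for each coefficient in Proposition \ref{palg}.

\begin{mysubsection}{The special primes}\label{sprimes}
For each $j\in J$ choose primes $p_j$ and $p'_j$. We take them to be all distinct, larger than $D$, congruent to $1+\kappa/4$ modulo $\kappa/2$, and prime to the torsion in $H_*(A;\Z)$. This is possible by Dirichlet's theorem. We call these primes \emph{special}.

For a special prime $p$, let $L_p$ be a tower of three principal fibrations, with fibers $\prod_{v\in V_i}K(\Z,|v|)$ for $i=0,1,2$, and with a single non-zero classifying class:
\begin{itemize}
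\item if $p=p_j$, the class of $s_{jj}$ is $t_j^l$, and we set $2n:=|t_j|$;
\item if $p=p'_j$, the class of $z$ is $x_j^{m_j-1}s_{jj}$, and we set $2n:=|x_j|$.
\end{itemize}
In both cases we set $m:=m_j$. Thus $2nm$ is $D/l$ or $D$, and we are in the setting of \S\ref{sset}. Define $E_p$ in the same way with $\Z/p^2$ in place of $\Z$. Reduction gives a map $L_p\to E_p$.
\end{mysubsection}

\begin{mysubsection}{The fibrations $T_p\to E_p$}\label{sT}
We first define a space $E'$ over $E_p$, with mod $p$ classes $\xi$ and $\sigma$ of degrees $2n$ and $2n-1$:
\begin{itemize}
\item if $p=p_j$, then $E':=E_p\times K(\Z/p^2,2n-1)$, $\xi:=t_j$, and $\sigma$ is the new fundamental class;
\item if $p=p'_j$, then $\xi:=x_j$, $\sigma:=s_{jj}$, and $E'$ is the fiber of $\xi^m:E_p\to K(\Z/p,2nm)$.
\end{itemize}
In both cases $\beta\xi=\beta\sigma=0$ and $\xi^p=0$ in $H^*(E')$. Let $E''$ be the fiber of
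$$\tau:=\cP^1\xi-\beta\cP^1\sigma:\ E'\to K(\Z/p,2n+q).$$

The operation $\cP^{n-1}\beta\cP^1$ is a combination of $\beta\cP^n$ and $\cP^n\beta$, and both of these kill $\sigma$. So $\cP^{n-1}\tau=n\xi^p=0$. Hence there is a class $\phi\in H^{2np-1}(E'')$ which restricts to $\cP^{n-1}w$ on the fiber $K(\Z/p,2n+q-1)$ of $E''\to E'$.

We also need a class $\rho$ of degree $2nm+q-1$ on $E''$. For $p=p_j$ we take
$$\rho:=(\cP^1y_1,\dots,\cP^1y_r),$$
with coefficients in $\F_p^r$.

For $p=p'_j$, regard $E''$ as fibered over the fiber of $\tau$ on $\prod_{v\neq z}K(\Z/p^2,|v|)$. The fiber of this fibration is $K(\Z/p,2nm-1)\times K(\Z/p^2,2nm-2)$, with classes $u$ and $z$ transgressing to $\xi^m$ and $\xi^{m-1}\sigma$. By the Cartan formula,
$$\cP^1(\xi^m)-m\,\beta\cP^1(\xi^{m-1}\sigma)=m\,\xi^{m-1}\tau-m(m-1)\,\xi^{m-2}(\beta\tau)\sigma,$$
and this vanishes on the base. So, for a suitable sign, $\cP^1u\pm m\beta\cP^1z$ extends to a class $\rho$ on $E''$.

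Let $T_p$ be the fiber of $(\rho,\phi)$. The fiber of $T_p\to E_p$ has finitely many homotopy groups, all finite $p$-groups. Put
$$Y_p:=(L_p\times_{E_p}T_p)_{(p)}.$$
\end{mysubsection}

\begin{lemma}\label{lYp}
The space $Y_p$ is tight. Moreover, $\Omega^iC_DY_p$ is not a retract of a GEM for $1\leq i\leq2d+1$.
\end{lemma}

\begin{proof}
In degrees at most $D$, the homotopy of $Y_p$ consists of a copy of $\Z_{(p)}$ for each $v\in V$ and one further group. This is $\Z/p^2$ in degree $2n-1$ if $p=p_j$, and $\Z/p$ in degree $2nm-1$ if $p=p'_j$. The only generator of degree greater than $D/l-1$ is $z$. So (T1) follows from Lemma \ref{ldeg}(c).

Condition (T2) follows by evaluating $\tau$ and $\rho$ on the cones of $\alpha$ and $\bar\alpha$.

Finally, $C_DY_p$ has the fiber of $\cP^{n-1}:K(\Z/p,2n+q-1)\to K(\Z/p,2np-1)$ as a factor. This $k$-invariant remains non-zero after looping $2d+1$ times, whereas all $k$-invariants of a retract of a GEM vanish.
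\end{proof}

\begin{defn}\label{dX}
Let
$$U:=\prod_{v\in V}\map(A,K(\Z,|v|)),\qquad U_p:=\prod_{v\in V}\map(A,K(\Z/p^2,|v|)).$$
The reduced diagonal $A\to A^{\wedge(d+1)}$ is null-homotopic. So any product of more than $d$ reduced cohomology classes vanishes on a space of the form $A\wedge W$. The classifying maps of $L_p$ and $E_p$ therefore become null on applying $\map(A,-)$.

Fix null-homotopies for those of $E_p$. They give an equivalence $\map(A,E_p)\simeq U_p$. We define
$$X_{\M}:=U\times_{\prod_pU_p}\prod_p\map(A,T_p),$$
where $p$ runs over the special primes and $U\to U_p$ is reduction.
\end{defn}

\begin{remark}\label{rcompute}
The space $X_{\M}$ is simply connected, with finitely many non-zero homotopy groups, all finitely generated. It can be computed in the form required by Remark \ref{rinput}, as follows.

The spaces $E_p$ and $T_p$ are iterated twisted products of Eilenberg--Mac~Lane complexes of finite groups. So they, and their mapping complexes from $A$, have finitely many simplices in each dimension. The classes $\phi$ and $\rho$ and the chosen null-homotopies are then found by finite searches, as in \cite{Br}.

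The space $U$ is a product of Eilenberg--Mac~Lane spaces of known cyclic groups. It can be approximated through any given dimension by a finite simplicial set, using symmetric products of spheres for the factors $K(\Z,e)$. Pull back the fibrations $\map(A,T_p)\to U_p$ to such an approximation, and take a sufficiently high skeleton.
\end{remark}

\begin{lemma}\label{lstraight}
Let $L$ be a tower of principal fibrations with fibers $\prod_{v\in V_i}K(\Z,|v|)$, $i=0,1,2$, whose classifying maps become null on applying $\map(A,-)$. For each $p$ in some set of special primes, let $L\to E_p$ be a map of towers of principal fibrations which is reduction mod $p^2$ on the fibers. Then there is an equivalence $\map(A,L)\simeq U$ under which each induced map to $U_p$ is homotopic to reduction.
\end{lemma}

\begin{proof}
We induct up the tower. Let $W$ be the mapping space into the previous stage of $L$. By induction it is a product of factors of $U$.

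For a generator $v$ of the next stage, the null-homotopies of its classifying map on $W$ form a torsor under $H^{|v|}(A\wedge W;\Z)$. The null-homotopy fixed for $E_p$ pulls back to a null-homotopy of the mod $p^2$ reduction of this map. It differs from the reduction of a given integral one by an element of $H^{|v|}(A\wedge W;\Z/p^2)$.

For special $p$, the group $H^e(A\wedge W;\Z)$ has no $p$-torsion when $e\leq D$. So by the Chinese remainder theorem the map
$$H^{|v|}(A\wedge W;\Z)\to\prod_pH^{|v|}(A\wedge W;\Z/p^2)$$
is onto. We can therefore choose an integral null-homotopy which is compatible with all the fixed ones. The resulting product decomposition of the next stage has the required property.
\end{proof}

\begin{cor}\label{clocal}
For special $p$ we have $(X_{\M})_{(p)}\simeq\map(A,Y_p)$. For every other prime, $(X_{\M})_{(p)}\simeq U_{(p)}$, which is also an $A$-mapping space.
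\end{cor}

\begin{proof}
The map $\map(A,T_{p'})\to U_{p'}$ is a $p$-local equivalence for $p'\neq p$. For special $p$, apply Lemma \ref{lstraight} to $L_p\to E_p$. All the targets involved are more than $(d+1)$-connected, so $\map(A,-)$ commutes with their localization.
\end{proof}

\section{Realizing the test spaces}\label{creal}

We first show that every target for $X_{\M}$ has the coefficients required by Proposition \ref{palg}.

\begin{prop}\label{pnec}
If $X_{\M}$ is an $A$-mapping space, then $\M$ is representable over $\Q$.
\end{prop}

\begin{proof}
Let $X_{\M}\simeq\map(A,Y)$ with $Y$ simply connected, and let $p$ be special.

\step{a} Put $h:=d+1$. The complex $\Sigma^hA$ lies in the stable range and has no $p$-torsion in its homology. Since $q>d+1$, it is $p$-locally a wedge of spheres. Let $\mathrm b_i$ be the reduced Betti numbers of $A$, and let $i_0$ be the least $i$ with $\mathrm b_i\neq0$. By Corollary \ref{clocal},
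\begin{equation}\tag{$\dagger$}
\prod_i\big(\Omega_0^{h+i}Y_{(p)}\big)^{\mathrm b_i}\ \simeq\ \Omega^h(X_{\M})_{(p)}\ \simeq\ \prod_i\big(\Omega^{h+i}Y_p\big)^{\mathrm b_i},
\end{equation}
where the subscript $0$ denotes the base-point component.

So for $e>h+i_0$ the module $\pi_eY_{(p)}$ is finitely generated, and it vanishes for large $e$. Downward induction on $e$, with cancellation of finitely generated $\Z_{(p)}$-modules, gives $\pi_eY_{(p)}\cong\pi_eY_p$ for $e>h+i_0$.

Now replace $Y$ by $C_{2d+1}Y$. This does not affect $(\dagger)$, because $Y_p$ is $(\kappa-2)$-connected. Then $\pi_*Y_{(p)}\cong\pi_*Y_p$ in all degrees, for every special $p$. In particular, $Y$ has a minimal model $(\Lambda V,\partial)$.

\step{b} We claim that $Y_{(p)}$ is tight. Condition (T1) follows from (a).

The dimensions of the images of $\alpha^*$ and $\bar\alpha^*$ on $\pi_e$ are additive on products, and are shifted by looping. The same downward induction therefore shows that they agree for $Y_{(p)}$ and $Y_p$. This gives (T2).

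Suppose that $\Omega C_DY_{(p)}$ were a GEM. There is no homotopy in degrees between $D$ and $q$, so the $D$-connected cover of the left side of $(\dagger)$ would be a GEM. It has $\Omega^{h+i_0}C_DY_p$ as a retract, contradicting Lemma \ref{lYp}. This gives (T3).

\step{c} Let $B$ be as in Proposition \ref{ptight}. Since $H^{2n+1}(B;\Z_{(p)})=0$, there is a map $B\to P_{2n}Y_{(p)}$ which is onto on $\pi_{2n-1}$ and $\pi_{2n}$. By Proposition \ref{ptight} it does not lift to $P_{2nm-2}Y_{(p)}$.

The obstructions to lifting lie in $H^{e+1}(B;\pi_eY_{(p)})$ for $2n<e\leq2nm-2$. These groups are torsion-free, and they vanish unless $e\equiv-1$ or $-2$ modulo $2n$. By Lemma \ref{ldeg}(c), exactly one of them is non-zero. So the obstruction in that group is rationally non-zero.

For $p=p_j$, this obstruction is the image of $\partial s_{jj}$. Hence $t_j^l$ occurs in $\partial s_{jj}$, by Lemma \ref{ldeg}(a).

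For $p=p'_j$, it is the image of $\partial z$ under a map to $\Lambda(\xi,\sigma)$. For degree reasons, this map kills all generators of degree less than $|z|$ except $x_j$ and $s_{jj}$. Hence $x_j^{m_j-1}s_{jj}$ occurs in $\partial z$.

Proposition \ref{palg} now applies.
\end{proof}

\begin{prop}\label{psuff}
If $\M$ is representable over $\Q$, then $X_{\M}$ is an $A$-mapping space.
\end{prop}

\begin{proof}
\step{a} Let $\varpi$ be the product of the squares of the special primes. Take a solution $(\lambda^0_j,\nu^0_j)$ in integers, and put $e_j:=\langle\lambda^0_j,\nu^0_j\rangle$. Choose integers as follows:
\begin{itemize}
\item $c_{jj}\equiv1$ modulo $p_j^2$, divisible by the part of $\varpi^2e_j$ prime to $p_j$;
\item $c'_{jj}\equiv1$ modulo $(p'_j)^2$, divisible by the part of $\varpi^2e_j$ prime to $p'_j$.
\end{itemize}
Then $c_{jj}c'_{jj}=-\varpi^2e_jh_j$ for some integer $h_j$. Put $\lambda_j:=\varpi h_j\lambda^0_j$ and $\nu_j:=\varpi\nu^0_j$. For $(j,k)\in S$ with $j\neq k$, put $c_{jk}:=\varpi$ and $c'_{jk}:=-\langle\lambda_j,\nu_k\rangle/\varpi$.

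Define polynomials in $\Z[V_0]$ by
\begin{align*}
a_{y_i}&:=\textstyle\sum_j\lambda_{j,i}M_j,& b_{y_i}&:=\textstyle\sum_k\nu_{k,i}M'_k,\\
a_{s_{jk}}&:=c'_{jk}\,x_j^{g_j}x_k^{f_k},& b_{s_{jk}}&:=c_{jk}\,t_jt_k^{l-1}.
\end{align*}
Then $\sum_{v\in V_1}a_vb_v=0$, and each monomial in these polynomials has more than $d$ factors. Modulo the square of a special prime $p$ they all vanish, with one exception:
$$b_{s_{jj}}\equiv t_j^l\ \text{ if }p=p_j,\qquad a_{s_{jj}}\equiv x_j^{m_j-1}\ \text{ if }p=p'_j.$$

\step{b} Let $L^0:=\prod_{v\in V_0}K(\Z,|v|)$, and let $L^1\to L^0$ be the principal fibration classified by the $b_v$. By the congruences in (a), it maps to the corresponding stage of each $E_p$.

The canonical null-homotopy of $b_v$ on $L^1$ lifts it to a class $\tilde b_v\in H^*(L^0,L^1;\Z)$. The class $\sum a_v\tilde b_v$ maps to zero in $H^*(L^0;\Z)$. So it equals $\delta\theta$ for some $\theta\in H^{D-1}(L^1;\Z)$. With coefficients in $\Q$, or in $\Z/p^2$ for special $p$, the map $\delta$ is injective in this degree, because $H^{D-1}(L^0)$ then vanishes.

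For $p=p_j$, it follows that $\theta\equiv0$ modulo $p^2$.

For $p=p'_j$, the class $s_{jj}$ pulled back from the stage of $E_p$ satisfies $\delta s_{jj}=\tilde b_{s_{jj}}$ modulo $p^2$, once the sign of $\tilde b_v$ has been normalized. Hence $\theta\equiv x_j^{m_j-1}s_{jj}$ modulo $p^2$.

In the same way, $\theta$ is represented rationally by the cocycle $\sum a_vv$ in the Sullivan model of $L^1$.

\step{c} The classifying map of $L^1$ becomes null on applying $\map(A,-)$, as in Definition \ref{dX}. So $W:=\map(A,L^1)$ is a product of factors of $U$.

The complex $A$ has a connected commutative cochain model concentrated in degrees at most $d$. So $A\wedge W$ has a model in which all products of more than $d$ elements of positive degree are zero. The cocycle $\sum a_vv$ is a sum of such products. Hence $\theta$ pulls back to a torsion class under the evaluation $A\wedge W\to L^1$.

The order of this class is prime to $\varpi$, since $H^{D-1}(A\wedge W;\Z)$ has no torsion at the special primes. Choose a multiple $e$ of the order with $e\equiv1$ modulo $\varpi$. Let $L\to L^1$ be the principal fibration classified by $e\theta$.

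By (b), $L$ maps to each $E_p$, and it satisfies the hypotheses of Lemma \ref{lstraight}. Put
$$Y:=L\times_{\prod_pE_p}\prod_pT_p.$$
Since $\map(A,-)$ preserves pullbacks, that lemma gives $\map(A,Y)\simeq X_{\M}$.
\end{proof}

Combining Remark \ref{rcompute}, Corollary \ref{clocal}, and Propositions \ref{pnec} and \ref{psuff}, we obtain:

\begin{thm}\label{tmatroid}
Suppose that $\wH_*(A;\Q)\neq0$. The Postnikov piece $X_{\M}$ is computable from $\M$, and its localization at each prime is an $A$-mapping space. It is itself an $A$-mapping space if and only if $\M$ is representable over $\Q$.
\end{thm}

\begin{thm}\label{tmain}
The recognition problem for a finite connected pointed complex $A$ is decidable if and only if $\wH_*(A;\Q)=0$.
\end{thm}

\begin{proof}
One direction is Corollary \ref{ctorsion}. If $\wH_*(A;\Q)\neq0$, then by Theorem \ref{tmatroid} an algorithm for the recognition problem would decide whether a finite matroid is representable over $\Q$. By \cite{Stu}, this would give an algorithm deciding whether a polynomial with integer coefficients, in any number of variables, has a rational zero. By \cite{OAI} there is no such algorithm.
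\end{proof}

\end{document}
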